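\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\DT}{\hat{DT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Ss}{SS}
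\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\muhom}{\mu\mathit{hom}}

\begin{document}
\title{Derived invariance of Donaldson--Thomas invariants\\
of symmetric quivers with superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric quiver $Q$ with superpotential $W$ defines a 3-Calabi--Yau triangulated category $\T$ with zero Euler form, so its Donaldson--Thomas invariants do not jump across walls. Joyce and Song conjectured that in such a category the invariants are the same for all hearts of t-structures.

We prove this for all hearts of finite length in $\T$, for every $Q$ and $W$. The hearts need not be joined by tilts, or by a path of stability conditions. The result holds class by class in the full Grothendieck group $K_0(\T)$, and it holds for BPS cohomology as well as for its Euler characteristic. In particular, the BPS invariants of $(Q,W)$ are derived Morita invariants of the Ginzburg algebra.

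For the proof we deform $W$ until the relevant part of $\T$ splits into orthogonal spherical objects. Their characters sweep out a Lagrangian variety which does not depend on the heart, and we recover the BPS sheaves from it by microlocal methods.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T$ be a $\C$-linear 3-Calabi--Yau triangulated category. To count its objects by the methods of Joyce and Song \cite{JoSo} or Kontsevich and Soibelman \cite{KoSo}, one chooses the heart $\A$ of a t-structure and a stability condition on $\A$. The outcome is a set of {\it BPS invariants\/} $\DT{}^\alpha$. Each correction term in the wall-crossing formula contains the Euler form $\bar\chi$ as a factor. So when $\bar\chi=0$ the stability condition is irrelevant, and only the choice of $\A$ is left.

Joyce and Song \cite[Conj.~7.26]{JoSo} conjectured that this choice is irrelevant too, possibly under extra conditions, once the invariants are extended to negative classes by $\DT{}^{-\alpha}=\DT{}^\alpha$. The invariants would then belong to $\T$ itself. Wall-crossing does not prove this. A stable object of one heart may be a long complex for the other, and in general no path between the two hearts is known.

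\subsection{Summary of the main results}

We take $\T$ to be the category defined by a quiver $Q$ with an arbitrary superpotential $W$. Then $\bar\chi=0$ when $Q$ is {\it symmetric}, that is, has as many edges $i\to j$ as $j\to i$. Examples include the noncommutative conifold, all quivers with one vertex, and the tripled quivers associated to preprojective algebras.

To each heart $\B\subset\T$ of finite length and each $y\in K_0(\T)$ we attach a graded vector space $\BPS_\B(y)$, a stalk of the BPS sheaf of Davison and Meinhardt \cite{DaMe}. Its Euler characteristic $\DT_\B(y)$ is the contribution of one S-equivalence class to the BPS invariants of $\B$. We prove:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\BPS_\B(y)$ is independent of $\B$, up to isomorphism (Theorem \ref{main}).
\item Derived Morita equivalent symmetric quivers with superpotentials have the same BPS invariants (Theorem \ref{global}). This is the Joyce--Song conjecture for hearts of the form mod-$\C Q/I$.
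\item Every simple object of every finite length heart has, up to sign, the class in $K_0(\T)$ of a module over the Jacobi algebra (Corollary \ref{sign}).
\end{itemize}
We do not prove the conjecture for hearts of infinite length, or for categories which do not come from quivers. Nor do we compare Hodge structures.

Here is the method. We replace $W$ by $W+\ell$, for $\ell$ in a large vector space $L$ of superpotentials. For generic $\ell$, simple modules of bounded dimension are spherical and mutually orthogonal, so a t-structure can only shift them. Their characters sweep out a Lagrangian subvariety $Z\subset L^*\times L$. We show that each heart supplies a {\it generating function\/} for $Z$, defined on a singular quiver moduli space. Different hearts give different spaces and functions. But $Z$ is smooth in codimension one, and this forces the perverse sheaves they generate to be microlocally isomorphic. The BPS sheaves are vanishing cycles of these perverse sheaves.

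Section \ref{s2} is background, and \S\ref{s3} states the results. Sections \ref{s4}--\ref{s8} contain the proofs.

\subsection{Relation to earlier work}

Independence of the stability condition in a fixed heart is \cite[Cor.~7.18]{JoSo}. It was lifted to BPS sheaves by Davison and Meinhardt \cite{DaMe} and Toda \cite{Toda2}. The hearts which arise from the conifold are joined by wall-crossing, as in Nagao and Nakajima \cite{NaNa}. The closest results to ours concern flops and compound Du Val singularities. Hua and Toda \cite{HuTo} recover Gopakumar--Vafa invariants from the contraction algebra, and van Garderen \cite{Gard} obtains symmetries of BPS invariants from derived equivalences of noncommutative crepant resolutions. For flops one can classify the hearts in question, as in August \cite{Augu} and Hara and Wemyss \cite{HaWe}. We use no classification.

Several ideas are borrowed. Counting rigid objects after a generic deformation is the method of Bryan, Katz and Leung \cite{BKL} and of \cite{HuTo}. Studying an equivalence by deforming to a generic category comes from Huybrechts, Macr\`\i\ and Stellari \cite{HMS}. Lemma \ref{langton} is a form of the argument of Langton \cite{Lang}; compare Abramovich and Polishchuk \cite{AbPo}. The extension across codimension two in \S\ref{s73} is the analogue for sheaves of a theorem of Kashiwara and Kawai \cite{KaKa} on microdifferential systems.

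\section{Background on quivers and BPS sheaves}
\label{s2}

\subsection{The category $\T_W$}

Fix a finite symmetric quiver $Q$. A {\it superpotential\/} is an element of $\C Q/[\C Q,\C Q]$. We allow cycles of every length, including zero, and call a superpotential {\it minimal\/} if its cycles have length at least 3. The (uncompleted) {\it Ginzburg algebra\/} $\Gamma_W$ of \cite{Ginz} is obtained from $\C Q$ by adding a reversed edge $b^*$ of degree $-1$ for each edge $b$, and a loop $t_v$ of degree $-2$ at each vertex, with ${\rm d}b^*=\partial_bW$ and $\sum_v{\rm d}t_v=\sum_b[b,b^*]$. The {\it Jacobi algebra\/} is $J_W=H^0(\Gamma_W)$.

Write $\T=\T_W$ for the derived category of dg $\Gamma_W$-modules with finite-dimensional total cohomology. It is 3-Calabi--Yau \cite{Kell}, and its Euler form is zero. Its standard heart $\A$ is the category of finite-dimensional $J_W$-modules.

A {\it length heart\/} is the heart $\B$ of a bounded t-structure on $\T$ whose objects all have finite length. The simple objects of $\B$ then form a basis of $K_0(\T)$. Write $C(\B)\subset K_0(\T)$ for the set of classes of nonzero objects of $\B$. We stress that $K_0(\T)$ is the full Grothendieck group, so an element of $C(\B)$ is an isomorphism class of semisimple objects.

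The {\it character\/} of $E\in\T$ is the linear function on superpotentials
\[
\ch(E):w\longmapsto\textstyle\sum_k(-1)^k\Tr\bigl(w\,\big\vert\,H^k(E)\bigr).
\]
It depends only on $[E]\in K_0(\T)$, and it determines $[E]$.

\subsection{Intersection complexes and vanishing cycles}

Let $P$ be any symmetric quiver and $a$ a dimension vector. Write $X_a$ for the vector space of representations, $G_a=\prod_i{\rm GL}(a_i)$, and $M_a=X_a/\!/G_a$. Points of $M_a$ are semisimple representations. Each neighbourhood of a semisimple $x\in X_a$ contains semisimple representatives of all points of $M_a$ near $[x]$. The simple representations form a smooth open subset $M_a^{\rm s}$. Let $\IC_a$ be the intersection complex of $M_a$ if $M_a^{\rm s}\ne\emptyset$, and zero otherwise.

Fix a framing vector $e$ with positive even entries. Let $H_a$ be the smooth moduli space of representations with $e_i$ vectors at each vertex $i$, which together generate the representation. The map $\pi:H_a\to M_a$ is projective. Direct sum gives a convolution product on constructible functions on $\coprod_aM_a$. Write $m_*$ for pushforward along $z\mapsto mz$, and $\chi(\mathcal F)$ for the stalkwise Euler characteristic of a complex $\mathcal F$. Taking Euler characteristics in Meinhardt and Reineke \cite[Th.~1.1 \& \S4]{MeRe} gives:

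\begin{thm}
In the convolution algebra we have
\begin{equation}
\sum_a(-1)^{\dim H_a}\pi_*1_{H_a}=\exp\Bigl[-\sum_{a\ne0,\ m\ge1}\frac{e\cdot a}{m}\,m_*\chi(\IC_a)\Bigr].
\label{MR}
\end{equation}
\end{thm}

An {\it analytic superpotential\/} on $P$ is a sum $f=\sum_cf_c\,c$ over cycles, with $|f_c|\le C^{|c|+1}$ for some $C$. Its trace is a holomorphic function near $0$ on each $M_a$, and on all of $M_a$ if the sum is finite. We write $f$ for this function and for its pullbacks to $X_a$ and $H_a$. Call a representation {\it critical\/} if it is a critical point of $f$, that is, if it satisfies the relations $\partial_bf=0$. Subquotients of critical representations are critical. For critical $x,x'$, write $\Ext^1(x,x')$ for the group of critical extensions.

We normalize the vanishing cycle functor $\phi_f$ to preserve perverse sheaves, and sum over critical values. The {\it BPS sheaf\/} of \cite{DaMe} is $\phi_f\IC_a$. For $z\in M_a$, set
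\[
N(z)=\chi\bigl(\pi^{-1}(z)\cap\Crit(f),\nu_{\Crit(f)}\bigr),
\]
where $\Crit(f)\subseteq H_a$ and $\nu$ is the Behrend function \cite{Behr}. The next result is a numerical form of results in \cite{DaMe,Toda2}.

\begin{prop}
\label{framed}
Wherever $f$ is defined, we have
\begin{equation}
N=\exp\Bigl[-\sum_{a\ne0,\ m\ge1}\frac{e\cdot a}{m}\,m_*\chi(\phi_f\IC_a)\Bigr].
\label{NDT}
\end{equation}
\end{prop}

\begin{proof}
Take the logarithm of \eqref{MR}, and apply the operator on constructible functions induced by $\phi_f$. This commutes with proper pushforward. On the right hand side use $f(mz)=mf(z)$. The left hand side is a linear combination of pushforwards of the functions $(-1)^{\dim}$ on the smooth varieties $H_{a_1}\times\cdots\times H_{a_k}$. On such a product $f$ is the sum of the functions $f$ on the factors. So the vanishing cycles of $(-1)^{\dim}$ give the Behrend function of the product of the critical loci, which is the product of their Behrend functions. The left hand side therefore becomes $\log N$.
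\end{proof}

We write $\Ss$ for microsupport \cite{KaSc}. To use it on $M_a$, we embed $M_a$ in a vector space and extend $f$.

\begin{lem}
\label{noSS}
Let $z=\sum_jm_j[x_j]\in M_a$, with the $x_j$ simple and distinct, and suppose ${\rm d}f|_z\in\Ss(\IC_a)$. Then $z$ is critical. If also $\Ext^1(x_j,x_k)=0$ for all $j,k$, then $z$ is simple.
\end{lem}

\begin{proof}
By the decomposition theorem a shift of $\IC_a$ is a summand of $R\pi_*\Q$. So $f$ has a critical point in $\pi^{-1}(z)$ by \cite[Prop.~5.4.4]{KaSc}, and $z$ is critical.

Suppose the $\Ext^1$ groups vanish, and put $n_j=e\cdot\dim x_j$. For any $m_j'\le m_j$, the part of $\Crit(f)$ over $\sum_jm'_j[x_j]$ is a smooth connected component, a product of Grassmannians ${\rm Gr}(m'_j,n_j)$. As $n_j$ is even, the values of $N$ at these points are the coefficients of $\prod_j(1-q_j)^{n_j}$. Hence \eqref{NDT} gives $\chi(\phi_f\IC_a)(z)=0$ unless $z$ is simple. On the other hand $z$ is isolated among critical points of $M_a$, so the graph of ${\rm d}f$ meets $\Ss(\IC_a)$ in an isolated point. By the microlocal index formula \cite[\S9.5]{KaSc}, $\chi(\phi_f\IC_a)(z)$ is the local intersection number of this graph with the characteristic cycle of $\IC_a$. That cycle is effective, so the number is positive.
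\end{proof}

\section{Statements of main results}
\label{s3}

\subsection{Local invariants of a heart}

Let $\B\subset\T$ be a length heart, and $y=\sum_{i=1}^ra_i[S_i]\in C(\B)$, with $S_1,\ldots,S_r$ distinct simple objects. Their Ext quiver $P$ is symmetric, as $\bar\chi=0$. As in \cite[\S8.1]{KoSo} and \cite{Toda1}, the Calabi--Yau structure gives a minimal analytic superpotential $f_0$ on $P$, such that the extension closure of the $S_i$ is equivalent to the category of nilpotent critical representations. We recall the construction in \S\ref{s5}.

\begin{dfn}
For $y\in C(\B)$, let $\BPS_\B(y)$ be the cohomology of the stalk of $\phi_{f_0}\IC_a$ at $0\in M_a$. Set $\BPS_\B(y)=\BPS_\B(-y)$ if $-y\in C(\B)$, and $\BPS_\B(y)=0$ for all other $y\in K_0(\T)$. Write $\DT_\B(y)$ for the Euler characteristic of $\BPS_\B(y)$.
\end{dfn}

\begin{lem}
\label{abelian}
The function $\DT_\B$ depends only on $\B$ as a $\C$-linear abelian category.
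\end{lem}

\begin{proof}
By \eqref{NDT}, $\DT_\B(y)$ is determined by the values of $N$ at $0\in M_b$ for $b\le a$. Let $P_i$ be the projective cover of $S_i$ among pro-objects of the extension closure. The formal completion of $\Crit(f_0)\subseteq H_b$ along $\pi^{-1}(0)$ parametrizes quotients of $\bigoplus_iP_i^{\oplus e_i}$, so it depends only on $\B$. The Behrend function at a point depends only on the analytic germ there, and this is determined by the complete local ring \cite{Arti}.
\end{proof}

\subsection{Independence of the heart}

Our main theorem is proved in \S\ref{s7}.

\begin{thm}
\label{main}
Let $Q$ be a symmetric quiver, $W$ any superpotential, $\B$ a length heart in $\T_W$, and $y\in K_0(\T_W)$. If $y$ or $-y$ is the class of a semisimple $J_W$-module $z$ of dimension vector $d\ne0$, then
\[
\BPS_\B(y)\cong H^*(\phi_W\IC_d)_z
\]
as graded vector spaces. Otherwise $\BPS_\B(y)=0$. In particular, $\BPS_\B(y)$ and $\DT_\B(y)$ are independent of $\B$.
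\end{thm}

The proof gives slightly more. The two BPS sheaves become isomorphic in a neighbourhood of $y$, after pushing both forward to a common space of characters.

For minimal $W$, Joyce and Song \cite[Def.~7.15]{JoSo} define BPS invariants of $(Q,W)$ for each nonzero $d\in\Z_{\ge0}^{Q_0}$. They do not depend on the stability condition, and we write them $\DT{}^d_{Q,W}$. Following their conjecture, put $\DT{}^{-d}_{Q,W}=\DT{}^d_{Q,W}$, and let $\DT{}^d_{Q,W}=0$ for all remaining $d\in\Z^{Q_0}$. The next theorem is proved in \S\ref{s8}.

\begin{thm}
\label{global}
Let $W,W'$ be minimal superpotentials on symmetric quivers $Q,Q'$. Let $\Phi:D(\Gamma_W)\to D(\Gamma_{W'})$ be an equivalence given by a dg bimodule. Suppose $\Phi$ acts on dimension vectors of objects of $\T_W$ by an isomorphism $\theta:\Z^{Q_0}\to\Z^{Q'_0}$. Then
\[
\DT{}^{\theta(d)}_{Q',W'}=\DT{}^d_{Q,W}\qquad\text{for all }d\in\Z^{Q_0}.
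\]
\end{thm}

The hypothesis on $\theta$ is the common quotient $K(\T)$ of $K_0(\T)$ in the statement of \cite[Conj.~7.26]{JoSo}. We do not assume that $\Phi$ preserves the Calabi--Yau structures. The generalized Donaldson--Thomas invariants $\bar{DT}{}^d=\sum_{m|d}m^{-2}\DT{}^{d/m}$ then agree as well.

\subsection{Consequences, and an example}

\begin{cor}
\label{sign}
{\bf(a)} If $S$ is a simple object of any length heart in $\T_W$, then $[S]$ or $-[S]$ is the class of a $J_W$-module.

\noindent{\bf(b)} Every $\C$-linear exact autoequivalence of $\T_W$ preserves $\DT_\A:K_0(\T_W)\to\Z$.
\end{cor}

\begin{proof}
For $y=[S]$ the space $M_a=\Ext^1(S,S)$ is smooth, and $0$ is a critical point of $f_0$. So the vanishing cohomology there is nonzero, by A'Campo \cite{ACam}. Part (a) follows from Theorem \ref{main}. For (b), apply the theorem and Lemma \ref{abelian} to the image of $\A$.
\end{proof}

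\begin{ex}
Let $Q$ be a 2-cycle with edges $\alpha,\beta$, and $W=(\alpha\beta)^{k+1}$ for $k\ge1$. Let $A_1,A_2$ be the simple modules and $y=[A_1]+[A_2]$. Then $M_{(1,1)}=\C$ with coordinate $u=\alpha\beta$, and $W=u^{k+1}$, so $\BPS_\A(y)=\Q^k$. This space comes from a class containing no simple module. After tilting at $A_1$, the class $y$ is that of a simple object, and $\Q^k$ is the vanishing cohomology of its deformation space. Theorem \ref{main} says that the same agreement occurs when no sequence of tilts is available.
\end{ex}

\begin{quest}
Does Theorem \ref{main} hold for monodromic mixed Hodge structures? Does it extend to all Bridgeland stability conditions on $\T_W$, if stalks are replaced by cohomology over the moduli space of polystable objects of class $y$?
\end{quest}

\section{Generic superpotentials}
\label{s4}

Fix an integer $D\ge1$. Let $L$ be the span of the cycles in $Q$ of length at most $n_0$, where $n_0$ is large in terms of $Q$ and $D$ only. Put $n=\dim L$ and $V=L^*$, and from now on regard characters as elements of $V$. By Le Bruyn and Procesi \cite{LePr}, we may assume that $\ch$ embeds $M_d$ as a closed subvariety of $V$ whenever $|d|\le2D$. These subvarieties are disjoint, as cycles of length zero record $d$. Thus two objects with cohomology of dimension at most $D$ have the same class if they have the same character in $V$. This remains true over any extension field of $\C$.

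For a list $\tau=(d_1,\ldots,d_r)$ of dimension vectors with $\sum|d_i|\le2D$, let $I_\tau$ be the variety of tuples $(A_1,\ldots,A_r,\ell)$, where $\ell\in L$ and the $A_i\in M^{\rm s}_{d_i}$ are distinct simple $J_{W+\ell}$-modules.

\begin{prop}
\label{generic}
For $n_0$ large, each $I_\tau$ is empty, or is smooth and irreducible of dimension $n$ and dominates $L$. The Ext quiver of the $J_{W+\ell}$-modules $A_1,\ldots,A_r$ has no edges on a dense open subset of $I_\tau$. Outside a subset of codimension two it has no edges, or only one loop, or only one pair of opposite edges.
\end{prop}

\begin{proof}
Fix distinct simple representations $A_i$ of $Q$, and put $A=\bigoplus A_i$. Their Ext quiver $P^\sharp$ as $\C Q$-modules is symmetric, since $Q$ is. Choose cocycles $\xi_\alpha$ representing bases of the groups $\Ext^1_{\C Q}(A_i,A_j)$, indexed by the edges $\alpha$ of $P^\sharp$. Let $\mathfrak m\subset\C P^\sharp$ be the ideal generated by the edges. The expression $A+\sum_\alpha\xi_\alpha\otimes\alpha$ defines an algebra morphism
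\[
\rho:\C Q\longrightarrow\textstyle\bigoplus_{i,j}\Hom_\C(A_i,A_j)\otimes(\C P^\sharp/\mathfrak m^3)_{ij}.
\]
Modulo $\mathfrak m$ it is onto by the density theorem. Modulo $\mathfrak m^2$ it is onto, since otherwise a nontrivial combination of the $\xi_\alpha$ would define a split extension. Hence $\rho$ is onto. The dimension of its target is bounded in terms of $Q$ and $D$, so the target is spanned by images of paths of bounded length. Taking traces, for large $n_0$ we find that
\begin{equation}
L\longrightarrow\bigl\langle\text{cycles of length}\le2\text{ in }P^\sharp\bigr\rangle\quad\text{is surjective.}
\label{jets}
\end{equation}
This map takes $w$ to the 2-jet of $\Tr w$ on the slice through $A$ spanned by the $\xi_\alpha$.

The $A_i$ are $J_{W+\ell}$-modules exactly when the linear term of $W+\ell$ vanishes. By \eqref{jets} these are $\sum_i\dim M^{\rm s}_{d_i}$ independent affine conditions on $\ell$. So $I_\tau$ is an affine bundle over an open subset of $\prod_iM^{\rm s}_{d_i}$, of total dimension $n$. The $\Ext^1$ groups over $J_{W+\ell}$ form the kernel of the quadratic term. This term consists of a symmetric matrix for each $i$, and a square matrix for each pair $i<j$. By \eqref{jets} it takes all values on each fibre of the affine bundle. The statements on the Ext quiver follow. Where the quadratic term is nondegenerate, $I_\tau\to L$ is \'etale.
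\end{proof}

Remove from $L$ the closures of the images of the degenerate loci of all the $I_\tau$. This leaves a dense Zariski open set $L^\circ$. Define
\[
Z^\circ=\bigl\{(\pm\ch A,\ell):\ \ell\in L^\circ,\ A\text{ a simple $J_{W+\ell}$-module},\ \dim A\le D\bigr\},
\]
and let $Z\subset V\times L$ be its closure. So $Z$ is a disjoint union of the closures of the $I_{(d)}$ in $M_d\times L$ for $|d|\le D$, and of their images under $v\mapsto-v$. We record two consequences.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(Z1)] $Z\cap(V\times L^\circ)=Z^\circ$, and $Z^\circ$ is \'etale over $L$. For over $L^\circ$, the only modules near a semisimple module are sums of deformations of its summands, by the implicit function theorem.
\item[(Z2)] The pairs $(\ch E,\ell)$ with $E\in\T_{W+\ell}$ and $\dim H^*(E)\le D$ lie in a constructible set of dimension $n$, whose part over $L\setminus L^\circ$ has dimension less than $n$. For they lie in the images of finitely many maps $I_\tau\to V\times L$ of the form $(\sum m_i\ch A_i,\ell)$, with $m_i\in\Z$.
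\end{itemize}

\begin{lem}
\label{blocks}
Let $\ell$ be a point of $L^\circ$ over an algebraically closed field $k\supseteq\C$, and let $F,G\in\T_{W+\ell}$ have cohomology of dimension at most $D$.

\noindent{\bf(a)} If a simple module occurs in both $H^p(F)$ and $H^q(G)$ with $q\le p$, then $\Hom^j(F,G)\ne0$ for some $j\le q-p$.

\noindent{\bf(b)} If $\Hom^{<0}(F,F)=0$ and $\Hom(F,F)=k$, then $F$ is a shift of a simple module.
\end{lem}

\begin{proof}
There are no $\Ext^1$ groups between the simple modules involved. By Serre duality, distinct ones are orthogonal in all degrees. So $F$ and $G$ split into blocks, and we may suppose that only one simple module occurs. If $p$ is the top degree of $F$ and $q$ the bottom degree of $G$, then $\Hom^{q-p}(F,G)=\Hom(H^p(F),H^q(G))\ne0$. This proves (a), and (b) follows by taking $G=F$.
\end{proof}

\section{Writing deformations of an object as $\Crit(f)$}
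\label{s5}

For a finite-dimensional graded vector space $U=\bigoplus_{v\in Q_0}U_v$, put
\[
\g=\bigoplus_v\End(U_v)\oplus\bigoplus_{b:v\to w}\Hom(U_v,U_w)[-1]\oplus\bigoplus_{b:v\to w}\Hom(U_w,U_v)[-2]\oplus\bigoplus_v\End(U_v)[-3].
\]
An element $\delta\in\g^1$ is a candidate differential on $U$, together with candidate actions of the generators $b,b^*,t_v$. We use the following standard Koszul dual description of $\T_{W+\ell}$; see \cite[\S3 \& \S8.1]{KoSo} and \cite{Kell}.

The space $\g$ is a unital cyclic $A_\infty$-algebra, curved if $W+\ell$ has linear terms. It has finitely many nonzero operations, and they depend affinely on $\ell$. Its Maurer--Cartan elements are the dg $\Gamma_{W+\ell}$-module structures on $U$. They are the critical points of the polynomial
\begin{equation}
CS_{W+\ell}(\delta)=CS_W(\delta)+\langle\ell,\ch\delta\rangle,
\label{CS}
\end{equation}
where $\ch\delta$ takes a cycle to its supertrace on $U$. For such a module $E$, the twisted complex $\g_E$ computes $\Hom^*(E,E)$. Its last two summands form a subcomplex. This is dual to the quotient complex $\h_E$, which computes $\Hom^*_{\C Q}(E,E)$. Since $\Gamma_{W+\ell}$ is cofibrant, every object $E$ has such a model with $U=H^*(E)$.

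Let $\B$, $y=\sum a_i[S_i]$ and $P$ be as in \S\ref{s3}, and put $U=\bigoplus_iH^*(S_i)\otimes\C^{a_i}$. Write $R=\C[[t]]$. For an arc $\ell(t)\in tL[[t]]$, let $\T_R$ be the derived category of dg modules over the $R$-algebra $\Gamma_{W+\ell(t)}$ which are perfect over $R$. Write $E_0\in\T$ for the derived reduction of $E\in\T_R$ modulo $t$.

\begin{prop}
\label{chart}
There is a holomorphic family $f_\ell$ of analytic superpotentials on $P$, for $\ell$ near $0$ in $L$, with $f_0$ minimal. For $(x,\ell)$ near $(0,0)$ in $X_a\times L$ with $x$ critical for $f_\ell$, there is a dg $\Gamma_{W+\ell}$-module $E(x,\ell)$ on $U$. It depends holomorphically on $(x,\ell)$, is compatible with conjugation and direct sums, and has $E(0,0)=\bigoplus S_i^{\oplus a_i}$. Moreover:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] $\ch E(x,\ell)=\partial f_\ell(x)/\partial\ell$.
\item[{\bf(b)}] There is a holomorphic family of quasi-isomorphisms from the complex
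\begin{equation}
{\rm Lie}\,G_a\longrightarrow X_a\xrightarrow{\ {\rm Hess}_xf_\ell\ }X_a^*\longrightarrow({\rm Lie}\,G_a)^*
\label{Hess}
\end{equation}
in degrees $0,\ldots,3$ to $\g_{E(x,\ell)}$, preserving the identity and the pairing. The groups $\Hom^j(E(x,\ell),E(x',\ell))$ are zero for $j<0$, and are $\Hom(x,x')$ and $\Ext^1(x,x')$ for $j=0,1$. The same holds over $R$, for formal arcs with $x(0),x'(0)$ nilpotent and $\ell(0)=0$.
\item[{\bf(c)}] Every $E\in\T_R$ with $E_0\in\B$ of class $y$ is isomorphic to $E(x(t),\ell(t))$, for a formal arc $x(t)$ of critical representations with $x(0)$ nilpotent.
\end{itemize}
\end{prop}

\begin{proof}
Twist $\g$ by the Maurer--Cartan element $\delta_0$ of $\bigoplus S_i^{\oplus a_i}$. For $\ell=0$ we get a complex with a nondegenerate pairing. Split it as $H\oplus{\rm d}C\oplus C$, where $H$ represents cohomology and contains the identities of the $S_i$, and $C$ is isotropic and orthogonal to $H$. We do this for $a=(1,\ldots,1)$, respecting the blocks indexed by pairs $(i,j)$, and then tensor with matrices.

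Now apply homological perturbation, treating the terms containing $\ell$ as part of the perturbation; see Fukaya \cite{Fuka} for the curved cyclic case. We obtain a unital cyclic $A_\infty$-structure on $H$, and a cyclic $A_\infty$-morphism $H\to\g$, as sums over trees. The trees with $p$ leaves and $q$ vertices containing $\ell$ number at most $C_1^{p+q}$, and each contributes an operator of norm at most $C_2^{p+q}|\ell|^q$. So all the series converge near $(0,0)$.

As the $S_i$ are simple objects of a heart, $H$ lives in degrees $0,\ldots,3$, with $H^0={\rm Lie}\,G_a$ and $H^1=X_a$. By unitality and cyclicity, the structure on $H$ is that given by a superpotential $f_\ell$ on $P$, as in \cite[\S8.1]{KoSo}. Explicitly, $c\mapsto CS_{W+\ell}(\delta_0+x+c)$ has a unique critical point $c(x,\ell)$ near $0$ in $C^1$, and
\begin{equation}
f_\ell(x)=CS_{W+\ell}\bigl(\delta_0+x+c(x,\ell)\bigr)-CS_W(\delta_0).
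\label{eff}
\end{equation}
If $x$ is critical, then $\delta_0+x+c(x,\ell)$ is a Maurer--Cartan element, and this defines $E(x,\ell)$. Differentiating \eqref{eff} and using \eqref{CS} gives
\begin{equation}
\partial f_\ell(x)/\partial\ell=\ch\bigl(\delta_0+x+c(x,\ell)\bigr)
\label{envelope}
\end{equation}
for all small $x$, which proves (a).

The $A_\infty$-morphism twisted by $x$ gives the chain map in (b). Its cone is a finite-dimensional complex which is acyclic at $(0,0)$, so it is acyclic nearby. Applying this to $x\oplus x'$ gives the statement on $\Hom^j$. A nilpotent representation is conjugate to one arbitrarily near $0$, so the statement over $R$ follows by Nakayama's Lemma. By induction on length, $E(-,0)$ identifies nilpotent critical representations with the extension closure of the $S_i$.

For (c), write $E_0\cong E(x(0),0)$ and lift order by order in $t$. At each step the obstructions to lifting $x$ and to lifting $E(x,\ell)$ lie in $H^2$ of the two complexes in (b), and correspond to each other. The second vanishes, because $E$ exists. The lifts are torsors under the two groups $H^1$, which are isomorphic, so we can choose the lift of $x$ to match $E$.
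\end{proof}

Write $\Sigma\subset M_a\times L$ for the analytic germ at $(0,0)$ of pairs $(z,\ell)$ with $z$ critical for $f_\ell$, and define
\[
\kappa:\Sigma\longrightarrow V\times L,\qquad\kappa(z,\ell)=\bigl(\partial f_\ell(z)/\partial\ell,\ \ell\bigr).
\]
It takes $(0,0)$ to $(\ch y,0)$.

\section{Every heart determines the same Lagrangian}
\label{s6}

Fix a length heart $\B$. For $E\in\T$, let $\size(E)$ be the sum of $\dim H^*(S)$ over all composition factors $S$ of all the $\B$-cohomology objects of $E$. Then $\dim H^*(E)\le\size(E)$, and size is subadditive in distinguished triangles.

\subsection{Hearts over a discrete valuation ring}

Let $K=\C((t))$, and write $E_K$ for the generic fibre of $E\in\T_R$. We call $E$ a {\it model\/} of $E_K$. It is {\it minimal\/} if $\size(E_0)$ is as small as possible. The class $[E_0]$ depends only on $E_K$, by characters. Morphism complexes in $\T_R$ are perfect over $R$ and commute with base change. In particular,
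\begin{equation}
\Hom^{\le0}(F_0,G_0)=0\quad\Longrightarrow\quad\Hom^{\le0}(F_K,G_K)=0.
\label{semicont}
\end{equation}

\begin{lem}
\label{langton}
If $E$ is a minimal model and $k\in\Z$, then the triangle $\tau_\B^{\le k}E_0\to E_0\to\tau_\B^{>k}E_0$ lifts to a triangle $F\to E\to G$ in $\T_R$.
\end{lem}

\begin{proof}
Write the given triangle as $F_0\to E_0\to G_0$. Regard $G_0$ as an object of $\T_R$, and let $E^{(1)}$ be the fibre of $E\to G_0$. It is another model of $E_K$. The octahedral axiom gives a triangle
\[
G_0\longrightarrow E^{(1)}_0\longrightarrow F_0\longrightarrow G_0[1],
\]
and $E_0^{(1)}\to E_0$ factors through $F_0$. The last arrow is the same thing as a morphism $H^k_\B(F_0)\to H^{k+1}_\B(G_0)$. If it were nonzero then $E^{(1)}_0$ would have smaller size than $E_0$. So $E^{(1)}_0\cong F_0\oplus G_0$, and $E^{(1)}$ is again minimal.

Repeating this gives a tower $\cdots\to E^{(2)}\to E^{(1)}\to E$, whose reduction is pro-isomorphic to the constant tower $F_0$. Let $F$ be its homotopy limit. Reduction commutes with homotopy limits, as $R/t$ is perfect over $R$. So $F\to E$ reduces to $F_0\to E_0$. Also $F$ is derived $t$-complete with finite-dimensional reduction, so it is perfect over $R$. Take $G$ to be the cone.
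\end{proof}

\begin{prop}
\label{BK}
The generic fibres of objects of $\T_R$ form a triangulated category $\T_K$. Those having a model with $E_0\in\B$ form a length heart $\B_K$ in $\T_K$, and $E_K$ is simple if $E_0$ is. The group $K_0(\T_K)$ embeds in the free abelian group on simple $J_{W+\ell(t)}$-modules over $K$.
\end{prop}

\begin{proof}
A morphism of generic fibres extends to given models after multiplying by a power of $t$, so $\T_K$ is triangulated. Let $\T_K^{\le0}$ and $\T_K^{>0}$ consist of the objects having a model whose reduction has $\B$-cohomology in these degrees. By \eqref{semicont} and Lemma \ref{langton} this is a bounded t-structure, and the triangles of the lemma give its truncations. In such a triangle, if $F_K=0$ then $G$ is a model of $E_K$, so $F_0=0$ by minimality. Similarly $G_K=0$ implies $G_0=0$. Hence a minimal model of an object of the heart has $E_0\in\B$. The length of $E_0$ is an additive function on the heart, positive on nonzero objects. This gives the claims on length and simplicity.

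For the last claim take $\B=\A$. Then $\A_K$ consists of the modules which admit a lattice, and these are closed under subquotients.
\end{proof}

\begin{prop}
\label{reduce}
Suppose the generic point of $\ell(t)$ lies in $L^\circ$. Let $E\in\T_R$ have $\size(E_0)\le D$, with $E_K$ a shift of an absolutely simple module. Then $E_K$ has a model whose reduction lies in a shift of $\B$.
\end{prop}

\begin{proof}
We may suppose $E$ is minimal. For any $k$, take $F\to E\to G$ as in Lemma \ref{langton}. Then $F_K,G_K$ have cohomology of dimension at most $D$, and $\Hom^{\le0}(F_K,G_K)=0$. By Lemma \ref{blocks}(a) over $\bar K$, the connecting maps $H^q(G_K)\to H^{q+1}(F_K)$ are zero. As $H^*(E_K)$ has length one, $F_K$ or $G_K$ is zero. By minimality $F_0$ or $G_0$ is zero. This holds for every $k$.
\end{proof}

\subsection{The image of $\kappa$}

Given $y=\sum_jy_j[A_j]$ in $K_0(\T)$, with the $A_j$ distinct simple modules, choose
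\begin{equation}
D\ge\textstyle\sum_j|y_j|\size(A_j),
\label{D}
\end{equation}
and then choose $L$ as in \S\ref{s4}. If $y\in C(\B)$, the space $U$ of \S\ref{s5} has dimension at most $D$.

\begin{thm}
\label{image}
{\bf(a)} If $(\ch y,0)\in Z$, then $y$ lies in $\pm C(\A)$ and in $\pm C(\B)$.

\noindent Now let $y\in C(\B)$, and let $\Sigma,\kappa$ be as in \S\ref{s5}. Then as germs:

\noindent{\bf(b)} The map $\kappa$ is finite. Hence $\dim\Sigma\le n$, and the part of $\Sigma$ over $L\setminus L^\circ$ has dimension less than $n$.

\noindent{\bf(c)} If $(z,\ell)\in\Sigma$ and $\ell\in L^\circ$, then $\Ext^1(z,z)=0$. Let $\Sigma^\circ$ be the set of such points with $z$ simple. Then $\kappa$ maps $\Sigma^\circ$ isomorphically onto $Z^\circ$.
\end{thm}

\begin{proof}
We begin with (b). If $(0,0)$ is not isolated in its fibre, curve selection gives an arc $x(t)$ of critical representations of $f_0$, with $x(0)=0$, such that $\ch E(x(t),0)$ is constant and $x_K$ is not nilpotent. We show this is impossible, for all dimension vectors $b\le a$ and all formal arcs with $x(0)$ nilpotent, by induction on $|b|$.

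Take $\ell(t)=0$. The object $E(x,0)_K$ of $\B_K$ has the same character in $V\otimes K$ as $\bigoplus S_i^{\oplus b_i}\otimes K$. So they have the same class in $K_0(\T_K)$, by the choice of $L$ and Proposition \ref{BK}. Therefore $E(x,0)_K$ has a quotient $S_i\otimes K$ in $\B_K$. By Proposition \ref{chart}(b), $x_K$ maps onto the simple nilpotent representation at vertex $i$. Intersect the kernel with the lattice $x$. This gives a critical representation $x'$ over $R$ with nilpotent reduction. By Proposition \ref{chart}(a) the character is the trace of a superpotential on $P$, so it is additive in exact sequences, and $\ch E(x',0)$ is constant. By induction $x'_K$ is nilpotent, and so is $x_K$. Thus $\kappa$ is finite, and the rest of (b) follows from (Z2).

Next let $(z,\ell)\in\Sigma$ with $\ell\in L^\circ$, and write $z=\sum m_j[x_j]$ with the $x_j$ simple and distinct. By Proposition \ref{chart}(b) and Lemma \ref{blocks}(b), each $E(x_j,\ell)$ is a shift of a simple module. Nonisomorphic $x_j$ give different simple modules, as $\Hom^{\le0}$ vanishes in both directions. Hence $\Ext^1(z,z)=0$. Comparing characters, $\kappa(z,\ell)\in Z^\circ$ if and only if $z$ is simple. The same vanishing shows that $\kappa$ is injective on $\Sigma^\circ$. Both $\Sigma^\circ$ and $Z^\circ$ are \'etale over $L$. So for (c) it remains to prove that the germ of $Z$ lies in the analytic germ $\kappa(\Sigma)$. We do this together with (a).

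Suppose $(\ch y,0)\in Z$. Then $\epsilon y$ is the class of a semisimple $J_W$-module, for some sign $\epsilon$. By curve selection there is an analytic arc $(s(t),\ell(t))$, with $s(t)$ a $J_{W+\ell(t)}$-module, such that $\ell(0)=0$ and $s(0)$ is this semisimple module, while for $t\ne0$ the module $s(t)$ is simple and $\ell(t)\in L^\circ$. If $y\in C(\B)$ and $Z\not\subseteq\kappa(\Sigma)$, we can also arrange that $(\epsilon\ch s(t),\ell(t))\notin\kappa(\Sigma)$ for $t\ne0$.

Apply Proposition \ref{reduce} to $s$, which is allowed by \eqref{D}. We obtain $E\in\T_R$ with $E_0\in\B$ and $E_K$ a shift of $s_K$. Then $[E_0]=\pm y$, which proves (a). If $y\in C(\B)$ then $[E_0]=y$, so $\ch E=\epsilon\ch s(t)$. Proposition \ref{chart}(c) now lifts the arc $(\epsilon\ch s(t),\ell(t))$ to a formal arc in $\Sigma$. So the equations of $\kappa(\Sigma)$ vanish identically on it. This proves $Z\subseteq\kappa(\Sigma)$.
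\end{proof}

\section{The proof of Theorem \ref{main}}
\label{s7}

Fix $\B$ and $y$, and choose $D,L$ as in \eqref{D}. By a {\it chart\/} we mean one of the following two sets of data $(M,z_0,\IC,f)$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item if $y\in C(\B)$, the data $(M_a,0,\IC_a,f_\ell)$ of \S\ref{s5};
\item if $\epsilon y$ is the class of a semisimple module $z_0\in M_d$ for a sign $\epsilon$, the data $(M_d,z_0,\IC_d,\epsilon\Tr(W+\ell))$. Here we let $E(x,\ell)$ be $x$ if $\epsilon=1$, and $x[1]$ if $\epsilon=-1$.
\end{itemize}
We subtract a constant so that $f_0(z_0)=0$. Each chart has its $\Sigma$, $\Sigma^\circ$ and $\kappa$. Parts (b) and (c) of Theorem \ref{image} hold for both; for the second chart they follow directly from \S\ref{s4}.

\subsection{Singularities and orientations of $Z$}

\begin{prop}
\label{smooth}
The singular locus of $Z$ has dimension at most $n-2$.
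\end{prop}

\begin{proof}
Consider the closure of $I_{(d)}$ in $M_d\times L$. It is smooth at $(z,\ell_0)$ if $z$ is simple. Otherwise write $z=\sum_{i=1}^rm_i[A_i]$ with all $m_i>0$. By Proposition \ref{generic}, after discarding a set of dimension at most $n-2$, the Ext quiver $P$ of the $A_i$ has at most one loop or one pair of opposite edges, and no other edges.

Apply Theorem \ref{image}(c) to the superpotential $W+\ell_0$, its standard heart, and the class $z$. Condition \eqref{D} holds, as $|d|\le D$. We find that the germ of $Z$ is the closure of $\kappa(\Sigma^\circ)$. In particular $P$ has a simple representation of dimension $(m_1,\ldots,m_r)$. As $z$ is not simple, this forces $r=2$ and $m_1=m_2=1$, with $P$ a 2-cycle.

Then $M_a=\C$, with coordinate $u$ the product of the two edges. Write $f=g(u,\ell)$. By \eqref{jets} there is $w\in L$ whose trace is critical at $z$, with quadratic term restricting to $u$ on $X_a$. By \eqref{envelope}, the derivative of $\partial g/\partial u$ in the direction $w$ is nonzero at the origin. So $\partial g/\partial u=0$ is a smooth hypersurface, and $(u,\ell)\mapsto(\partial g/\partial\ell,\ell)$ is an embedding. The set $\Sigma^\circ$ is a nonempty Zariski open subset of this hypersurface. Hence $Z$ is smooth at $(z,\ell_0)$.
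\end{proof}

On $\Sigma^\circ$ the Hessian of $f_\ell$ is a nondegenerate quadratic form on the tangent space to $M$. Its two unit volume elements form a double cover of $\Sigma^\circ\cong Z^\circ$, which we call the {\it orientation\/} of the chart.

\begin{prop}
\label{orient}
The orientations of the two charts are isomorphic, over the part of $Z^\circ$ near $(\ch y,0)$.
\end{prop}

\begin{proof}
We compare both with the usual orientation data of a quiver \cite{KoSo}. Let $E$ be a shift of a simple module over $\ell\in L^\circ$. The cohomology of $\g_E$ is spanned by the identity and its dual, so $\det\g_E$ is trivialized. The subcomplex dual to $\h_E$ gives $\det\g_E\cong(\det\h_E)^{\otimes2}$. The two elements of $\det\h_E$ with square 1 form a double cover $\mathfrak o$ of $Z^\circ$. It is unchanged by shifts and quasi-isomorphisms of $E$, and scalar automorphisms act trivially on it.

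Let $\tilde\Sigma^\circ\to\Sigma^\circ$ be the space of simple critical representations themselves. It is a principal bundle for a connected group, so two double covers of $\Sigma^\circ$ are isomorphic if their pullbacks are. The complexes $\g_{E(x,\ell)}$, $\h_{E(x,\ell)}$ and \eqref{Hess} have constant underlying graded vector spaces. In constant bases, the trivializations of the determinants of $\g_{E(x,\ell)}$ and of \eqref{Hess} are nowhere zero functions $\tau_1,\tau_2$ on $\tilde\Sigma^\circ$. The pullback of $\mathfrak o$ is the cover $\sqrt{\tau_1}$, and the pullback of the orientation is $\sqrt{\tau_2}$.

For the second chart the two complexes coincide. For the first, $\tau_1/\tau_2$ is the determinant of the acyclic cone in Proposition \ref{chart}(b), up to a constant and an inversion. This is holomorphic and nonzero at {\it all\/} critical $(x,\ell)$ over a neighbourhood of $(0,0)\in\Sigma$. It transforms by a character of $G_a$, which is trivial because $x=0$ is a fixed point. So it descends to a unit on the germ $\Sigma$, and has a square root.
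\end{proof}

\subsection{The perverse sheaf generated by a chart}

Put $v_0=\ch y$. Each germ $\kappa(\Sigma)$ has dimension at most $n$, in the symplectic vector space $V\times L$ of dimension $2n$. The symplectic group acts transitively on lines. So a general Lagrangian plane through $(v_0,0)$ meets the tangent cone of $\kappa(\Sigma)$, and hence the germ itself, only in this point. Choose one such plane for both charts, and write it as $v+{\rm d}q(\ell)=v_0$ for a quadratic form $q$ on $L$. Define
\[
G(z,\ell,u)=f_\ell(z)+q(\ell)-\langle\ell,u\rangle,\qquad\Psi=(u,G):M\times L\times V\longrightarrow V\times\C.
\]
Write $c$ for the coordinate on $\C$, and $p$ for the covector ${\rm d}c$ at $(v_0,0)$. Let $B$ be a small closed ball about $(z_0,0)$ in $M\times L$. On a much smaller neighbourhood of $(v_0,0)$, put
\[
\cP=R\Psi_*\bigl((\IC\boxtimes\Q_{L\times V}[2n])\vert_{B\times V}\bigr).
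\]

On the germ of $Z$, let $\bar f$ be the function $\epsilon\Tr(W+\ell)$, normalized to vanish at $(v_0,0)$. On each component of the closure of $\Sigma^\circ$ we have $f=\bar f\circ\kappa$, since both sides vanish at the base point and have differential $\langle v,{\rm d}\ell\rangle$ on $\Sigma^\circ$. Define $\Lambda\subset T^*(V\times\C)$ to be the set of nonzero multiples of the covectors
\begin{equation}
{\rm d}c+\langle\ell,{\rm d}u\rangle\quad\text{at}\quad u=v+{\rm d}q(\ell),\quad c=\bar f(v,\ell)+q(\ell)-\langle\ell,u\rangle,
\label{Lambda}
\end{equation}
for $(v,\ell)$ in the germ of $Z$. Then $\Lambda\cong Z\times\C^*$, and $\Lambda$ does not depend on the chart. It is empty if $(v_0,0)\notin Z$.

\begin{prop}
\label{P}
{\bf(a)} The complex $\cP$ is constructible, and away from the zero section $\Ss(\cP)=\Lambda$. At a general point of $\Lambda$ its microlocal stalk has rank one and lies in perverse degree zero.

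\noindent{\bf(b)} Near $v_0$ we have $\phi_c\cP\cong\ch_*\phi_{f_0}\IC$, where $\ch=\partial f_\ell/\partial\ell\vert_{\ell=0}$. The stalk at $v_0$ is $(\phi_{f_0}\IC)_{z_0}$.
\end{prop}

\begin{proof}
First we check that the boundary of $B$ contributes nothing. Put $g=G(-,-,v_0)$ and $\mathcal F=\IC\boxtimes\Q_L$. By Lemma \ref{noSS}, ${\rm d}g\in\Ss(\mathcal F)$ only at points of $\Sigma$ which $\kappa$ maps to the chosen plane. As $\kappa$ is finite, the base point is the only such point. Let $\varrho$ be the squared distance from it. Suppose $\Ss(\mathcal F)$ contained covectors ${\rm d}\varrho+{\rm Re}(\lambda\,{\rm d}g)$ at points of $g^{-1}(0)$ approaching the base point. Curve selection would give an arc of such points inside one stratum of a Whitney stratification for $\mathcal F$. These covectors are conormal to the stratum, so $\varrho$ would be constant on the arc, which is absurd. Hence for small $B$, the map $\Psi$ is noncharacteristic along $\partial B$ over $(v_0,0)$, and so over a neighbourhood of it.

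By \cite[\S5.4]{KaSc}, each nonzero covector in $\Ss(\cP)$ is now a multiple of ${\rm d}c+\langle\ell,{\rm d}u\rangle$ at $\Psi(z,\ell,u)$, where
\[
{\rm d}f_\ell\vert_z\in\Ss(\IC)\quad\text{and}\quad u=\partial f_\ell(z)/\partial\ell+{\rm d}q(\ell).
\]
These covectors form a conic analytic isotropic set, so $\cP$ is constructible \cite[\S8.5]{KaSc}, and $\Ss(\cP)$ has pure dimension $n+1$. By Theorem \ref{image}(b), each component other than the zero section contains points with $\ell\in L^\circ$. For these, $z$ is simple by Theorem \ref{image}(c) and Lemma \ref{noSS}. So $\Ss(\cP)$ lies in the union of $\Lambda$ and the zero section.

A general point of $\Lambda$ comes from a unique point of $\Sigma^\circ$. The map $u:\Sigma\to V$ is finite, so it is \'etale at this point. Thus $G(-,-,u)$ has a nondegenerate critical point there, at a smooth point of $M\times L$. The microlocal stalk is the vanishing cohomology of this critical point. This proves (a).

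For (b), write $f_\ell(z)+q(\ell)=f_0(z)+\langle\ell,h(z,\ell)\rangle$, where $h$ is holomorphic and $h(z,0)=\ch(z)$. In the coordinate $u'=h(z,\ell)-u$ we have
\[
G=f_0(z)+\langle\ell,u'\rangle.
\]
By the Thom--Sebastiani theorem \cite{Mass}, $\phi_G(\IC\boxtimes\Q[2n])$ is $\phi_{f_0}\IC$, placed on the locus $\ell=0$, $u=\ch(z)$. Vanishing cycles commute with proper pushforward, and there are none on $\partial B$. This gives the isomorphism. The statement on stalks holds because $\kappa$ is finite.
\end{proof}

Microlocal stalks are exact for the perverse t-structure. So by (a), the perverse cohomology sheaves of $\cP$ in nonzero degrees are local systems. They do not affect $\phi_c\cP$, and we replace $\cP$ by the perverse sheaf ${}^pH^0(\cP)$.

\subsection{Comparing the two perverse sheaves}
\label{s73}

Suppose first that $(v_0,0)\notin Z$. Then $\Lambda$ is empty, so $\phi_c\cP=0$ for whichever charts exist. By Proposition \ref{P}(b), applied to $y$ and to $-y$, all the spaces in Theorem \ref{main} are zero.

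Now suppose $(v_0,0)\in Z$. By Theorem \ref{image}(a), after changing the sign of $y$ if necessary, both charts exist. Let $\cP_1,\cP_2$ be their perverse sheaves, and consider the complex $\mathcal H=\muhom(\cP_1,\cP_2)$ near $p$. It is supported on $\Lambda$, which near $p$ is the product of $Z$ and a disc. We use three facts from Kashiwara and Schapira.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $\mathcal H[n+1]$ is perverse \cite[\S10.3]{KaSc}.
\item[(ii)] $\mathcal H$ is locally constant on the smooth locus $\Lambda_{\rm reg}$ \cite[\S6.6 \& \S7.2]{KaSc}.
\item[(iii)] $H^0(\mathcal H)_p$ is the group of morphisms $\cP_1\to\cP_2$ in $D^b(V\times\C;p)$, the quotient of the derived category by the complexes whose microsupport misses $p$ \cite[Th.~6.1.2]{KaSc}.
\end{itemize}

Let $\Lambda'\subseteq\Lambda_{\rm reg}$ be the dense open set lying over the points of $Z^\circ$ at which $u$ is \'etale. There $\Lambda$ is locally the conormal bundle of a smooth hypersurface. By the Morse lemma with parameters, $\cP_i$ is microlocally a rank one local system on this hypersurface. It is the local system of vanishing cycles, associated to the double cover of unit volume elements for the Hessian of $G(-,-,u)$.

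This Hessian is the orthogonal sum of the Hessian of $f_\ell$ on $M$ and the Hessian of $\bar f+q$ as a local function of $\ell$. The second summand is the same for both charts. So $\mathcal H\vert_{\Lambda'}$ is the rank one local system in degree zero associated to the product of the two orientations. By Proposition \ref{orient} it is trivial. By (ii), and since $\Lambda_{\rm reg}\setminus\Lambda'$ is a nowhere dense analytic subset, $\mathcal H\vert_{\Lambda_{\rm reg}}$ is trivial too. Choose a nowhere zero section $\sigma$ of it.

By Proposition \ref{smooth}, the singular locus $Y$ of $\Lambda$ has dimension at most $n-1$. By (i), the local cohomology $H^j_Y(\mathcal H)$ vanishes for $j\le1$. Hence $\sigma$ extends over $Y$. By (iii) it gives a morphism $\cP_1\to\cP_2$ in $D^b(V\times\C;p)$, which is an isomorphism at the points of $\Lambda'$ near $p$. So near $p$ the microsupport of its cone lies in $\Lambda\setminus\Lambda'$, an analytic set of dimension less than $n+1$. By the involutivity theorem \cite[Th.~6.5.4]{KaSc} it is empty there. Thus $\cP_1\cong\cP_2$ in $D^b(V\times\C;p)$.

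Finally, the functor $\phi_c=R\Gamma_{\{{\rm Re}\,c\ge0\}}(-)\vert_{c=0}$ vanishes near $v_0$ on complexes whose microsupport misses $p$. Therefore $\phi_c\cP_1\cong\phi_c\cP_2$ near $v_0$. By Proposition \ref{P}(b), the pushforwards to $V$ of the two BPS sheaves are isomorphic near $v_0$. Taking stalks, and using $\phi_{-W}\cong\phi_W$, proves Theorem \ref{main}.\qed

\section{The proof of Theorem \ref{global}}
\label{s8}

For $d\in\Z^{Q_0}$, let $Y_d$ be the set of $y\in\pm C(\A)$ with dimension vector $d$. If it is nonempty, it is the set of points of the closed subvariety of semisimple $J_W$-modules in $M_{\pm d}$. Integrate \eqref{NDT} for $f=W$ with respect to Euler characteristic. The left hand side becomes the generating series of noncommutative Donaldson--Thomas invariants. By \cite[Cor.~7.24]{JoSo}, as $e$ is even, this series is
\[
\exp\Bigl[-\sum_{d}(e\cdot d)\,\bar{DT}{}^d_{Q,W}\,q^d\Bigr]=\exp\Bigl[-\sum_{d,\ m\ge1}\frac{e\cdot d}{m}\,\DT{}^d_{Q,W}\,q^{md}\Bigr],
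\]
with sums over nonzero $d\in\Z^{Q_0}_{\ge0}$. Comparing exponents, and using Theorem \ref{main} for $\B=\A$, gives
\begin{equation}
\DT{}^d_{Q,W}=\chi\bigl(Y_d,\DT_\A\bigr)\qquad\text{for all }d\in\Z^{Q_0}.
\label{integral}
\end{equation}
The same holds for $(Q',W')$, with standard heart $\A'$ and sets $Y'_{d'}$.

An object lies in $\T_W$ exactly when its total $\Hom^*$ from every compact object is finite-dimensional. So $\Phi$ restricts to an equivalence $\T_W\to\T_{W'}$, and $\B=\Phi^{-1}(\A')$ is a length heart. By Lemma \ref{abelian} and Theorem \ref{main},
\begin{equation}
\DT_{\A'}(\Phi y)=\DT_\B(y)=\DT_\A(y)\qquad\text{for all }y\in K_0(\T_W).
\label{pointwise}
\end{equation}

It remains to see that $y\mapsto\Phi y$ is algebraic. Write $\Phi=R\Hom(T,-)$, where the bimodule $T$ is perfect over $\Gamma_W$. Applying $\Phi$ to the universal module over $\Crit(W)\subseteq X_{\pm d}$ gives a perfect complex, on which each cycle $w'$ of $Q'$ acts. Its trace is an invariant regular function. So $y\mapsto\ch(\Phi y)(w')$ is regular on $Y_d$. As characters determine classes, the set
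\[
\bigl\{(y,y')\in Y_d\times Y'_{\theta(d)}:\Phi y=y'\bigr\}
\]
is Zariski closed. Its two projections are injective. By \eqref{pointwise} their images contain the supports of $\DT_\A$ and $\DT_{\A'}$, and these functions have the same pullback. Hence their weighted Euler characteristics agree, and the theorem follows from \eqref{integral}.\qed

\end{document}
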